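\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\pf}[1]{\medskip\noindent{\sl #1.}\ }
\newcommand{\eop}{\hfill$\blacksquare$}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\title{\Large Exact Conditions for Contraction After Small Transients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contraction after a small overshoot, a short transient, or both, is usually
established through sufficient conditions. We give conditions that are also
necessary. Consider a time-varying system with bounded Jacobian on a convex
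set, and a polyhedral norm such as~$L_1$ or~$L_\infty$. The system is
contractive after a small overshoot if and only if it is non expansive and the
averages of its Jacobian along solutions are uniformly nonsingular for some
window length. It is contractive after a short transient if and only if this
holds for every window length. The proof gives estimates with optimal
exponents. Among all semialgebraic norms and all~$L_p$ norms, this determinant
test is valid exactly for the polyhedral ones. For an arbitrary norm on a
bounded state-space, contraction after a small overshoot is characterized by
non expansion and the linearization along a single solution. The results are
illustrated using models from systems biology.
\end{abstract}

\begin{IEEEkeywords}
Contraction, non expansive systems, polyhedral norms, averaging, entrainment,
systems biology.
\end{IEEEkeywords}

\section{Introduction}
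A contractive system shrinks the distance between its solutions at a uniform
exponential rate. It therefore forgets its initial condition and entrains to
periodic inputs~\cite{LS,RBS}. Many models narrowly miss this property:
distances never grow, but their rate of decrease vanishes at some states. For
such models, Margaliot, Sontag and Tuller~\cite{MST} introduced contraction
after a small overshoot~(SO), after a short transient~(ST), and after
both~(SOST); see also~\cite{MTS}. Their main theorem states that a
\emph{nested contractive} system is~SOST. To apply it, one constructs a family
of absorbing sets and a family of auxiliary norms. They also gave a sufficient
condition for~ST in time-invariant systems on compact sets.

Later work has mostly addressed particular classes of systems, or convergence
to an equilibrium or a periodic orbit. Al-Radhawi, Angeli and
Sontag~\cite{AAS} proved~SOST in polyhedral norms for reaction networks that
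satisfy certain graph conditions, and Duvall et al.~\cite{DAJS} proved strict
decrease of distances for other networks. Coogan~\cite{Coogan} showed that a
non expansive periodic system entrains if the matrix measure of its Jacobian
is negative somewhere on a periodic orbit. Non expansive time-invariant
systems are studied in~\cite{JCB,DS}. Two results are especially close to
ours. Blanchini and Giordano~\cite{BG} showed that, in networks with a
non-strict polyhedral Lyapunov function, global stability of an equilibrium is
decided by structural nonsingularity of the Jacobian. Moreau~\cite{Moreau}
showed that a linear consensus system converges exponentially if its
time-averaged graph is suitably connected.

In this paper, we replace the sufficient conditions of~\cite{MST} by necessary
and sufficient ones. For a polyhedral norm and a bounded Jacobian, each of the
three notions is equivalent to non expansion together with a determinant
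condition on the averaged Jacobian (Theorem~\ref{thm:main}). We assume no
compactness, periodicity, sign pattern or network structure. It follows that,
in this setting, nested contraction implies the stronger property~ST, and that
it is not necessary for it. We then show that the determinant test fails for
every non-polyhedral norm in a large class, which includes the semialgebraic
and~$L_p$ norms (Theorem~\ref{thm:only}). For arbitrary norms we give an exact
condition for~SOST on bounded sets (Theorem~\ref{thm:one}). That condition
concerns one linear system, and it is algebraic when the system is
time-invariant. We do not obtain an algebraic test for general time-varying
systems in non-polyhedral norms.

We first fix the setting. Consider
\begin{equation}\label{eq:sys}
\dot x=f(t,x)
\end{equation}
on a positively invariant convex set~$\Omega\subseteq\R^n$ with nonempty
interior. (If the interior is empty, work in the affine hull of~$\Omega$.) We
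assume that~$f$ and~$J:=\partial f/\partial x$ are continuous for~$t\ge0$
and~$x$ in an open set containing~$\Omega$, and that the solution~$x(t,s,a)$
with~$x(s)=a\in\Omega$ exists for all~$t\ge s\ge0$. The
matrix~$\Phi(t,s,a):=\partial x(t,s,a)/\partial a$ is the transition matrix of
the variational equation~$\dot z=J(t,x(t,s,a))z$.

Fix a norm~$|\cdot|$, with dual norm~$|\cdot|_*$ and induced matrix
norm~$\|\cdot\|$. Call~$(z,\varphi)$ a \emph{dual pair}
if~$|z|=|\varphi|_*=\varphi\cdot z=1$. The matrix measure
$\mu(A):=\lim_{h\downarrow0}(\|I+hA\|-1)/h$ is convex, and Lumer's
formula~\cite{BD} reads
\begin{equation}\label{eq:lumer}
\mu(A)=\max\{\varphi\cdot Az:\ (z,\varphi)\text{ is a dual pair}\}.
\end{equation}
System~\eqref{eq:sys} is \emph{non expansive}~(NE) if the distance between two
solutions never increases. This is equivalent to~$\mu(J(t,x))\le0$ for
all~$t\ge0$ and~$x\in\Omega$. We also use
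\[
\sigma(A):=\min_{|z|=1}|Az|.
\]
It satisfies~$\sigma(A)\ge-\mu(A)$ and
$\sigma(A)^n\le|\det A|\le C\sigma(A)\|A\|^{n-1}$, where~$C$ depends only on
the norm.

Section~\ref{sec:def} recalls the definitions. Section~\ref{sec:main} states
the main results and gives examples. Section~\ref{sec:rel} treats further
relations between the notions. The proofs are collected in
Section~\ref{sec:proofs}.

\section{Definitions of contraction after small transients}\label{sec:def}
For~$\tau,\varepsilon\ge0$ and~$\ell>0$, consider the requirement
\begin{equation}\label{eq:def}
|x(t_2+\tau,t_1,a)-x(t_2+\tau,t_1,b)|\le(1+\varepsilon)e^{-\ell(t_2-t_1)}|a-b|
\end{equation}
for all~$t_2\ge t_1\ge0$ and all~$a,b\in\Omega$. The system is
\emph{contractive} if it holds for~$\tau=\varepsilon=0$ and some~$\ell>0$.

\begin{Definition}[\cite{MST}]
System~\eqref{eq:sys} is
\begin{itemize}
\item SOST if for all~$\tau,\varepsilon>0$ some~$\ell>0$ satisfies~\eqref{eq:def};
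\item SO if for~$\tau=0$ and every~$\varepsilon>0$ some~$\ell>0$ satisfies~\eqref{eq:def};
\item ST if for~$\varepsilon=0$ and every~$\tau>0$ some~$\ell>0$ satisfies~\eqref{eq:def}.
\end{itemize}
\end{Definition}

The system is \emph{nested contractive}~(NC) if there are nested convex
sets~$\Omega_\zeta$ with union~$\Omega$, and norms~$|\cdot|_\zeta$ that tend
to~$|\cdot|$ as~$\zeta\to0$, with the following property. For each~$\tau>0$
there is~$\zeta=\zeta(\tau)$, tending to zero with~$\tau$, such that
$x(t,s,a)\in\Omega_\zeta$ whenever~$t\ge s+\tau$, and the system is
contractive on~$\Omega_\zeta$ in the norm~$|\cdot|_\zeta$. Theorem~1
of~\cite{MST} states that NC implies~SOST.

All three notions can be read off the function
\[
\kappa(\tau):=\sup_{s\ge0,\ a\in\Omega}\|\Phi(s+\tau,s,a)\|.
\]
Since~$\Omega$ is convex with dense interior,~$\kappa(\tau)$ is the best
Lipschitz constant common to the maps~$a\mapsto x(s+\tau,s,a)$. It is
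submultiplicative, and NE means that~$\kappa\le1$.

\begin{Lemma}\label{lem:kappa}
SOST and SO are both equivalent to the following: the system is~NE
and~$\kappa(T)<1$ for some~$T>0$. ST is equivalent to~$\kappa(\tau)<1$ for
all~$\tau>0$.
\end{Lemma}

This is elementary, and the equivalence of SO and SOST can also be assembled
from observations in~\cite{MST}. The difficulty lies in deciding
when~$\kappa(\tau)<1$.

\begin{Definition}
A norm is \emph{polyhedral} if its unit ball is a polytope. It is \emph{tame}
if its graph is definable in an o-minimal expansion of the real
field~\cite{vdD}.
\end{Definition}

Every semialgebraic norm is tame. By Wilkie's theorem~\cite{Wilkie}, so
is~$z\mapsto|Wz|_p$ for every injective matrix~$W$ and every~$p\in[1,\infty]$.

\section{Main Results}\label{sec:main}
The first subsection presents the determinant test. The other two specialize
to contraction after a small overshoot and after a short transient.

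\subsection{A determinant test}
For~$\tau>0$, let
\[
m(\tau):=\inf_{s\ge0,\ a\in\Omega}\
\sigma\Big(\int_s^{s+\tau}J(t,x(t,s,a))\dd t\Big).
\]
If~$J$ is bounded, then~$m(\tau)>0$ if and only if the determinants of these
integrals are bounded away from zero.

\begin{Theorem}\label{thm:main}
Suppose that the norm is polyhedral and that~$\|J(t,x)\|\le L$ for
all~$t\ge0$ and~$x\in\Omega$.
\begin{enumerate}[(a)]
\item The system is SOST (equivalently, SO) if and only if it is NE
and~$m(T)>0$ for some~$T>0$.
\item The system is ST if and only if it is NE and~$m(\tau)>0$ for
all~$\tau>0$.
\item If the system is NE, then for all~$\tau>0$
\[
c\,e^{-CL\tau}\,m(\tau/n)^n\ \le\ 1-\kappa(\tau)\ \le\ C\,e^{CL\tau}\,m(\tau),
\]
where~$c,C>0$ depend only on the norm.
\end{enumerate}
\end{Theorem}

Thus averaging decides stability on every time scale, with no assumption of
fast or slow variation. The theorem follows from an estimate for linear
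systems.

\begin{Proposition}\label{prop:lin}
For each polyhedral norm there are~$c,C>0$ with the following property.
Let~$t_0\le t_1\le\dots\le t_n$, and let~$A:[t_0,t_n]\to\R^{n\times n}$ be
integrable with~$\mu(A(t))\le0$. Let~$\Phi$ be the transition matrix
of~$\dot z=A(t)z$ from~$t_0$ to~$t_n$, and put
\[
\Lambda:=\int_{t_0}^{t_n}\|A\|\dd t,\qquad
s_k:=\max\Big\{\sigma\Big(\int_{t_{k-1}}^{t_k}A\dd t\Big),\
\int_{t_{k-1}}^{t_k}\sigma(A)\dd t\Big\}.
\]
Then
\begin{equation}\label{eq:two}
c\,e^{-C\Lambda}\prod_{k=1}^ns_k\ \le\ 1-\|\Phi\|\ \le\
C\,e^{C\Lambda}\,\sigma\Big(\int_{t_0}^{t_n}A\dd t\Big).
\end{equation}
\end{Proposition}

Choose the~$t_k$ to split~$\int\sigma(A)$ into equal parts. With a smaller~$c$,
this gives
\begin{equation}\label{eq:point}
1-\|\Phi\|\ge c\,e^{-C\Lambda}\Big(\int_{t_0}^{t_n}\sigma(A)\dd t\Big)^n .
\end{equation}
The exponent is the dimension, however many facets the unit ball has. For the
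two most common norms the constants can be made explicit.

\begin{Proposition}\label{prop:explicit}
For the~$L_1$ norm or the~$L_\infty$ norm, in the setting of
Proposition~\ref{prop:lin},
\[
1-\|\Phi\|\ge\frac{e^{-(n+1)\Lambda}}{n!}
\Big(\int_{t_0}^{t_n}\beta(A)\dd t\Big)^n,\qquad
\beta(A):=\min_{v\in\{0,\pm1\}^n\setminus\{0\}}(-v^TAv).
\]
\end{Proposition}

\begin{Example}\label{ex:chain}
Consider the chain~$\dot x_1=-x_1$, $\dot x_i=x_{i-1}-x_i$ for~$2\le i\le n$,
in the~$L_1$ norm. Here~$\beta=1$,~$m(\tau)$ is proportional to~$\tau$, and
\[
1-\kappa(\tau)=e^{-\tau}\sum_{k\ge n}\frac{\tau^k}{k!}
=\frac{\tau^n}{n!}\,(1+O(\tau)).
\]
So the exponent~$n$ in the lower bounds above is optimal, and so is the
constant~$1/n!$ in Proposition~\ref{prop:explicit}. The system~$\dot x=-x$
shows that the exponent one in the upper bounds is optimal.
\end{Example}

The next example shows that the bound on~$J$ cannot be dropped.

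\begin{Example}
In the~$L_1$ norm, consider the NE system
\[
\dot x=\begin{bmatrix}-a(t)&b(t)\\ a(t)&-b(t)-d(t)\end{bmatrix}x .
\]
On each interval~$[k,k+1]$, $k=0,1,\dots$, let~$a,b,d\ge0$ be continuous bumps
in the first, second and last third, with integrals~$k+1$, $k+1$ and~$1$.
Let~$\bar a,\bar b,\bar d$ be their integrals over a window of length two.
Then~$\bar a\ge2$, $\bar b\le3\bar a$ and~$\bar d\ge1$. The inverse of the
integrated matrix has norm~$(\bar a+\bar b+\bar d)/(\bar a\bar d)\le5$,
so~$m(2)\ge1/5$. However, on~$[k,k+1]$ a nonnegative solution loses at most
the fraction~$e^{-(k+1)}$ of its norm. It does not tend to zero, so the system
is not~SOST.
\end{Example}

It is natural to ask which other norms admit the same test. Among tame norms
there are none.

\begin{Theorem}\label{thm:only}
Suppose that the norm is tame and not polyhedral. Then there is a continuous
periodic matrix function~$A$ with
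\[
\mu(A(t))\le0\ \text{ for all }t,\qquad
\mu\Big(\int_s^tA(r)\dd r\Big)<0\ \text{ for all }s<t,
\]
such that~$\dot z=A(t)z$ has a periodic solution on the unit sphere. This
system is NE and has~$m(\tau)>0$ for all~$\tau>0$, but it is not~SOST.
\end{Theorem}

Consequently, for a tame norm, each of statements~(a) and~(b) in
Theorem~\ref{thm:main} is valid if and only if the norm is polyhedral. For
the~$L_p$ norms with~$n\ge2$, this means~$p\in\{1,\infty\}$.

\begin{Remark}\label{rem:count}
Theorem~\ref{thm:only} is false without tameness. Take a norm on~$\R^2$ whose
unit ball has countably many extreme points, for example the closed convex
hull of the points~$\pm(\cos\frac1k,\sin\frac1k)$, $k\ge1$. For such a norm, an
NE system with bounded Jacobian and~$m(T)>0$ for some~$T$ is~SOST; see
Section~\ref{sec:proofs}. We do not classify all the non-tame norms with this
property.
\end{Remark}

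\subsection{Contraction after a small overshoot}
On a bounded state-space it is enough to examine one solution, and the norm
may be arbitrary.

\begin{Theorem}\label{thm:one}
Suppose that~$\Omega$ is bounded and that~$J(t,\cdot)$ is uniformly continuous
on~$\Omega$, uniformly in~$t$. Let~$\gamma:[0,\infty)\to\Omega$ be any
solution. For any norm, the system is SOST (equivalently, SO) if and only if
it is NE and, for some~$T>0$,
\begin{equation}\label{eq:one}
\sup_{s\ge0}\|\Phi(s+T,s,\gamma(s))\|<1 .
\end{equation}
If the norm is polyhedral and~$J$ is bounded, then~\eqref{eq:one} may be
replaced by
\[
\inf_{s\ge0}\Big|\det\int_s^{s+T}J(t,\gamma(t))\dd t\Big|>0 .
\]
\end{Theorem}

The passage from local to global in the proof is the argument
of~\cite[Theorem~3]{Coogan}, which we use without periodicity; see
also~\cite{JCB}. Some restriction on~$\Omega$ is needed, as~$\dot x=-\tanh x$
on~$\R$ shows.

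If~$\Omega$ is compact and~$f$ is~$T$-periodic, Brouwer's theorem gives
a~$T$-periodic solution. If~$f$ is time-invariant, it gives an equilibrium.

\begin{Corollary}\label{cor:per}
Suppose that~$\Omega$ is compact and the system is~NE.
\begin{enumerate}[(a)]
\item Let~$f$ be~$T$-periodic, with a~$T$-periodic solution~$\gamma$. The
system is SOST if and only if~$\Phi(T,0,\gamma(0))$ has spectral radius less
than one. For a polyhedral norm, this holds if and only
if~$\det\int_0^TJ(t,\gamma(t))\dd t\ne0$.
\item Let~$f$ be time-invariant, with an equilibrium~$e$. The system is SOST
if and only if~$J(e)$ is Hurwitz. For a polyhedral norm, this holds if and
only if~$\det J(e)\ne0$.
\end{enumerate}
\end{Corollary}

The last statement is an incremental counterpart of the result of~\cite{BG}.

\subsection{Contraction after a short transient}
We begin by strengthening the conclusion of~\cite[Theorem~1]{MST}.

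\begin{Corollary}\label{cor:nc}
Suppose that the norm is polyhedral and~$J$ is bounded. If the system is~NC,
then it is~ST.
\end{Corollary}

The next result requires neither auxiliary norms nor averages.

\begin{Corollary}\label{cor:st}
Suppose that the norm is polyhedral,~$J$ is bounded, and the system is~NE.
\begin{enumerate}[(a)]
\item If~$\inf_{s,a}\int_s^{s+\tau}|\det J(t,x(t,s,a))|\dd t>0$ for
every~$\tau>0$, then the system is~ST.
\item Let~$\Omega$ be compact and~$f$ periodic or time-invariant. The system
is ST if and only if there is no solution along which~$\det J$ vanishes on a
nondegenerate time interval.
\end{enumerate}
\end{Corollary}

\begin{Example}
Consider~$\dot x=-1-(x-1)^3$ on~$\Omega=[-1,2]$. The Jacobian~$-3(x-1)^2$
vanishes only at~$x=1$, which solutions cross with nonzero speed. Hence the
system is~ST. It is not~NC, because NC forces~$J$ to be nonsingular along
every solution after its initial time (see the proof of
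Corollary~\ref{cor:nc}). Nor does~\cite[Theorem~2]{MST} apply, as it
requires~$\mu(J)<0$ throughout the interior of~$\Omega$.
\end{Example}

\begin{Example}
The phosphorelay model in~\cite[Example~3]{MST}, which includes the ribosome
flow model, evolves on~$\Omega=\prod_i[0,p_i]$. Write~$h_i:=p_i-x_i$
and~$h_{n+1}:=1$. The equations are
\[
\dot x_1=u(t)h_1-\eta_1x_1h_2,\qquad
\dot x_i=\eta_{i-1}x_{i-1}h_i-\eta_ix_ih_{i+1},\quad 2\le i\le n,
\]
where~$n\ge2$ and~$\eta_i,p_i>0$. It is shown in~\cite{MST} that the model is
SOST in the~$L_1$ norm if the stimulus~$u$ has a positive lower bound. We
claim that it is ST for \emph{every} bounded continuous stimulus~$u\ge0$.

The Jacobian is Metzler with column sums~$-u,0,\dots,0,-\eta_n$, so the system
is~NE. By the matrix-tree theorem,~$\det(-J)$ is a sum of nonnegative
products, one of which is~$\prod_{i=1}^n\eta_ih_{i+1}$. For~$2\le i\le n$ we
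have~$\dot h_i\ge\eta_ip_ih_{i+1}-Ch_i$ with a constant~$C$. Induction
from~$i=n$ downwards gives~$h_i(t)\ge c(t-s)^{n+1-i}$ for~$0\le t-s\le1$,
where~$c>0$ does not depend on the initial time~$s$ or the initial state.
Corollary~\ref{cor:st}(a) now proves the claim.
\end{Example}

We can also determine the best rate in~\eqref{eq:def}.

\begin{Corollary}\label{cor:rate}
Suppose that~$n\ge2$, the norm is polyhedral, the system is~NE,~$J$ is
bounded, and~$\inf|\det J|>0$. There is~$c>0$ such that~\eqref{eq:def} holds
for all~$(\tau,\varepsilon)\in[0,1]^2\setminus\{(0,0)\}$ with
\[
\ell=c\,\big(\tau^{n-1}+\varepsilon^{(n-1)/n}\big).
\]
For the chain in Example~\ref{ex:chain}, this is optimal up to the value
of~$c$.
\end{Corollary}

For comparison, short-time decay for constant matrices in the Euclidean norm
is governed by the hypocoercivity index, and the exponent
of~$1-\kappa(\tau)$ can be as large as~$2n-1$~\cite{AAC}.

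\section{Additional Notions and Relations}\label{sec:rel}
For analytic systems the three notions often coincide.

\begin{Theorem}\label{thm:analytic}
Suppose that~$\Omega$ is compact, and that~$f$ is real analytic in~$(t,x)$ and
periodic or time-invariant. Let~$|z|=|Wz|_p$, with~$W$ injective
and~$p\in[1,\infty]$. Then SOST, SO and ST are equivalent.
\end{Theorem}

These norms include all the polyhedral ones. For such systems
Corollary~\ref{cor:per} therefore decides all three properties, and NC
implies~ST. Neither Theorem~\ref{thm:analytic} nor Corollary~\ref{cor:nc}
extends to all tame norms.

\begin{Example}
Let~$\Omega$ be the convex hull of~$\{\pm(r,r^2):0\le r\le1\}$, and let~$|\cdot|$
be the semialgebraic norm with unit ball~$\Omega$. The
system~$\dot x=\diag(-1,-2)x$ leaves~$\Omega$ invariant, so it is~NE. It is
contractive in each norm~$|z|+\zeta|z|_2$ with~$\zeta>0$, so it is NC
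and~SOST. For~$r\in[1/2,1]$, the functional~$2rz_1-z_2$ attains its maximum
over~$\Omega$ at~$(r,r^2)$. Hence the solution~$(e^{-t},e^{-2t})$ has norm one
for~$0\le t\le\ln2$, and the system is not~ST.
\end{Example}

Finally, in a polyhedral norm a form of entrainment survives even when the
determinant test fails.

\begin{Proposition}\label{prop:ent}
Suppose that the norm is polyhedral,~$\Omega$ is compact,~$f$
is~$T$-periodic, and the system is~NE. Then every solution converges to a
solution of period~$T$.
\end{Proposition}

Convergence to a solution whose period is some multiple of~$T$ follows from
the theory of non expansive maps~\cite{LN}. The point here is that
subharmonics cannot occur. Related statements are known for monotone systems
with a first integral~\cite{Jiang} and for analytic time-invariant
systems~\cite{JCB,DS}.

\section{Proofs}\label{sec:proofs}
The letters~$c,C$ denote positive constants that may change from line to line.

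\pf{Proof of Lemma~\ref{lem:kappa}}
Inequality~\eqref{eq:def} says that
$\kappa(t+\tau)\le(1+\varepsilon)e^{-\ell t}$ for all~$t\ge0$. Assume~SOST.
Taking~$t=0$ and~$\varepsilon\to0$ gives~NE, and taking~$t$ large
gives~$\kappa(T)<1$ for some~$T$. Conversely, assume NE and~$\kappa(T)<1$.
With~$\delta:=\min\{-\ln\kappa(T),\ln(1+\varepsilon)\}$,
\begin{equation}\label{eq:rateSO}
\kappa(t)\le e^{-\delta\lfloor t/T\rfloor}\le(1+\varepsilon)e^{-\delta t/T}.
\end{equation}
This is~SO, which implies~SOST. Next, ST
gives~$\kappa(2\tau)\le e^{-\ell\tau}<1$ for every~$\tau>0$. Conversely,
if~$\kappa<1$ on~$(0,\infty)$, then
\begin{equation}\label{eq:rateST}
\kappa(t+\tau)\le\kappa(\tau)^{\lfloor t/\tau\rfloor+1}\le\kappa(\tau)^{t/\tau},
\end{equation}
which is~ST.\eop

\pf{Proof of Proposition~\ref{prop:lin}}
All constants in this proof depend only on the norm.
Let the row vectors~$\varphi_1,\dots,\varphi_N$ be the vertices of the dual
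unit ball, so that~$|z|=\max_i\varphi_iz$. On the unit ball, define the
\emph{slacks}~$y_i(z):=1-\varphi_iz\in[0,2]$.

\emph{Step 1: an equation for the slacks.}
We use a standard representation from the theory of polyhedral Lyapunov
functions~\cite{MP}. If~$\mu(A)\le0$, then~$\varphi_ie^{hA}$ lies in the dual
ball for~$h\ge0$. Hence~$\varphi_iA$ lies in the closed cone generated by the
vectors~$\varphi_j-\varphi_i$. By Carath\'eodory's theorem it lies in the cone
generated by a linearly independent subset of them. Choosing the first such
subset in a fixed order gives Borel functions~$q_{ij}=q_{ij}(A)\ge0$ with
\begin{equation}\label{eq:rep}
\varphi_iA=\sum_jq_{ij}(\varphi_j-\varphi_i),\qquad \sum_jq_{ij}\le C_0\|A\|.
\end{equation}
A solution of~$\dot z=A(t)z$ that starts in the unit ball stays there, and
\begin{equation}\label{eq:slack}
\dot y_i=\sum_jq_{ij}(t)(y_j-y_i)\quad\text{almost everywhere}.
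\end{equation}

\emph{Step 2: slacks of rank~$k$.}
For~$1\le k\le n$, let~$\mathcal B_k$ be the family of~$k$-element sets~$B$
for which the~$\varphi_i$, $i\in B$, are linearly independent. Put
\[
Y_B:=\sum_{i\in B}y_i,\qquad g_k:=\min_{B\in\mathcal B_k}Y_B,\qquad g_{n+1}:=1 .
\]
Then~$g_1=1-|z|$ and~$g_k\le2n$. Let~$\bar B$ be the set of all~$j$ such
that~$\varphi_j$ is an affine combination of the~$\varphi_i$, $i\in B$. We
claim that, on the unit ball,
\begin{equation}\label{eq:gap}
y_j+Y_B\ge c_1g_{k+1}\qquad\text{for }B\in\mathcal B_k,\ j\notin\bar B .
\end{equation}
If~$\varphi_j$ is not in the span of the~$\varphi_i$, $i\in B$,
then~$B\cup\{j\}\in\mathcal B_{k+1}$ and the claim is immediate.
Otherwise~$\varphi_j=\sum_{i\in B}\alpha_i\varphi_i$ with~$\sum\alpha_i\ne1$.
Then~$y_j-\sum\alpha_iy_i=1-\sum\alpha_i$ is a nonzero constant,
so~$y_j+Y_B$ has a positive lower bound. There are finitely many
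pairs~$(B,j)$, and~\eqref{eq:gap} follows.

\emph{Step 3: nonsingularity forces a flow out of~$\bar B$.}
Let~$A$ be any matrix that satisfies the identity in~\eqref{eq:rep} with
some~$q_{ij}\ge0$. We claim that, for~$B\in\mathcal B_k$,
\begin{equation}\label{eq:leak}
b_B:=\sum_{i\in B}\sum_{j\notin\bar B}q_{ij}\ \ge\ c_2\,\sigma(A).
\end{equation}
Let~$V$ be the subspace on which the~$\varphi_i$, $i\in B$, all agree, and
let~$V_0$ be the subspace on which they all vanish. Then~$\dim V=\dim V_0+1$.
Fix a projection~$\Pi$ onto~$V_0$. The map~$\Pi A:V\to V_0$ has a unit
vector~$z$ in its kernel. For~$i\in B$ and~$j\in\bar B$ we
have~$\varphi_jz=\varphi_iz$, so~\eqref{eq:rep}
gives~$\sum_{i\in B}|\varphi_iAz|\le2b_B$. The vector~$Az$ lies in~$\ker\Pi$,
and~$w\mapsto\sum_{i\in B}|\varphi_iw|$ is a norm on~$\ker\Pi$.
Hence~$|Az|\le Cb_B$, which proves~\eqref{eq:leak}.

The identity in~\eqref{eq:rep} is linear in~$(A,q)$. So we may
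apply~\eqref{eq:leak} both to~$A(t)$ and to its integral. This gives
\begin{equation}\label{eq:leakint}
\int_{t_{r-1}}^{t_r}b_B(t)\dd t\ge c_2s_r,\qquad r=1,\dots,n .
\end{equation}

\emph{Step 4: the lower bound.}
Let~$|z(t_0)|=1$ and~$B\in\mathcal B_k$. By~\eqref{eq:slack}
and~\eqref{eq:gap},
\[
\dot Y_B\ge b_B(c_1g_{k+1}-Y_B)-C_0\|A\|Y_B
\ge c_1b_Bg_{k+1}-(n+1)C_0\|A\|Y_B .
\]
Put~$E(t):=\exp\big((n+1)C_0\int_{t_0}^t\|A\|\big)$ and~$G_k:=Eg_k$. Then
\[
\frac{\mathrm d}{\mathrm dt}(EY_B)\ge c_1b_BG_{k+1}\ge0 .
\]
Each~$G_k$ with~$k\le n$ is thus a minimum of nondecreasing functions, so it
is nondecreasing. So is~$G_{n+1}=E$. Integrate over~$[t_{r-1},t_r]$,
use~\eqref{eq:leakint}, and minimize over~$B$ to get
\[
G_k(t_r)\ge c_1c_2\,s_r\,G_{k+1}(t_{r-1}).
\]
Apply this with~$k=n+1-r$ for~$r=1,\dots,n$. Since~$G_{n+1}(t_0)=1$, we obtain
\[
E(t_n)\,(1-|z(t_n)|)\ge(c_1c_2)^n\prod_{r=1}^ns_r ,
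\]
which is the lower bound in~\eqref{eq:two}.

\emph{Step 5: the upper bound.}
Let~$M:=\int_{t_0}^{t_n}A$ and~$\bar q_{ij}:=\int_{t_0}^{t_n}q_{ij}$. Choose a
unit vector~$z(t_0)$ with~$|Mz(t_0)|=\sigma(M)$. Fix~$\eta>\sigma(M)$, and
put~$d_i:=y_i(t_0)+\eta$. By~\eqref{eq:rep},
\[
\sum_j\bar q_{ij}(d_j-d_i)=-\varphi_iMz(t_0)\le\eta\le d_i,
\]
so~$\sum_j\bar q_{ij}d_j\le(1+C_0\Lambda)d_i$. The function
$\rho(t):=\sum_{i,j}q_{ij}(t)d_j/d_i$ therefore
satisfies~$\int_{t_0}^{t_n}\rho\le N(1+C_0\Lambda)$.
Let~$w(t):=\max_iy_i(t)/d_i$. Equation~\eqref{eq:slack}
gives~$w(t)\le1+\int_{t_0}^t\rho w$, and Gronwall's lemma
gives~$w(t_n)\le e^{N(1+C_0\Lambda)}$. Some index~$i$ has~$y_i(t_0)=0$, and
for this index
\[
1-\|\Phi\|\le1-|z(t_n)|\le y_i(t_n)\le\eta\,e^{N(1+C_0\Lambda)} .
\]
Letting~$\eta\downarrow\sigma(M)$ completes the proof.\eop

\pf{Proof of Theorem~\ref{thm:main}}
Assume~NE. Apply Proposition~\ref{prop:lin} to~$A(t)=J(t,x(t,s,a))$
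with~$t_k=s+k\tau/n$. Then~$\Lambda\le L\tau$ and~$s_k\ge m(\tau/n)$. Taking
the infimum over~$s$ and~$a$ proves~(c). Parts~(a) and~(b) follow from~(c) and
Lemma~\ref{lem:kappa}.\eop

\pf{Proof of Proposition~\ref{prop:explicit}}
Consider first the~$L_\infty$ norm, and a solution with~$|z(t_0)|=1$.
Let~$y_i:=1-|z_i|$, let~$g_k$ be the sum of the~$k$ smallest~$y_i$, and
put~$g_{n+1}:=1$. For~$k\le n$, the function~$g_k$ is the minimum
of~$k-v^Tz$ over the vectors~$v\in\{0,\pm1\}^n$ with~$k$ nonzero entries. So
for almost every~$t$ we have~$\dot g_k=-v^TAz$, where~$v$ is a minimizer at
time~$t$. Its support~$S$ consists of~$k$ indices with smallest~$y_i$,
and~$v_iz_i=|z_i|$ on~$S$.

Let~$\theta:=g_{k+1}-g_k$ if~$k<n$, and~$\theta:=1$ if~$k=n$.
Write~$z=\theta v+u-w$, where
\[
(u_i,w_i):=((1-\theta)v_i,\ y_iv_i)\ \text{ for }i\in S,\qquad
(u_i,w_i):=(z_i,0)\ \text{ for }i\notin S .
\]
Then~$|u|\le1-\theta$, so~$\mu(A)\le0$ implies~$v_i(Au)_i\le0$ for~$i\in S$.
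Also~$|w|\le g_k$ and~$0\le\beta(A)\le\|A\|$. Hence
\[
\dot g_k\ge\theta\beta(A)-n\|A\|g_k\ge\beta(A)g_{k+1}-(n+1)\|A\|g_k .
\]
Multiply by~$\exp\big((n+1)\int_{t_0}^t\|A\|\big)$ and integrate successively
for~$k=n,\dots,1$. This gives the asserted bound
on~$g_1(t_n)=1-|z(t_n)|$.

For the~$L_1$ norm, note that~$\Phi^T$ is the transition matrix
of~$A(t_0+t_n-t)^T$. The result follows
from~$\|\Phi\|_1=\|\Phi^T\|_\infty$ and~$\beta(A^T)=\beta(A)$.\eop

\pf{Proof of Theorem~\ref{thm:only}}
We require two facts about definable sets.
\begin{itemize}
\item[(O1)] A definable function on~$\R^n$ is~$C^4$ on a dense open definable
set. A definable set has finitely many connected components. If finitely many
definable sets cover a nonempty open set, then one of them has nonempty
interior~\cite{vdD}.
\item[(O2)] A definable set has a Verdier stratification~\cite{Verdier,Loi}.
That is, it can be partitioned into finitely many definable embedded~$C^3$
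submanifolds, called strata, with the following property. Each point~$v_0$ of
a stratum~$\Gamma$ has a neighborhood~$U$ and a constant~$C$ such that
\[
\dist(\xi,T_z\Gamma')\le C\,|z-\bar z|_2\,|\xi|_2
\]
for every stratum~$\Gamma'$ and all~$z\in\Gamma'\cap U$,
$\bar z\in\Gamma\cap U$, $\xi\in T_{\bar z}\Gamma$.
\end{itemize}
Stratify the unit sphere~$S$ as in~(O2), and write~$h(\psi):=|\psi|_*$.
Where~$h$ is differentiable,~$\nabla h(\psi)\in S$ is the unique maximizer
of~$\psi\cdot z$ on the unit ball. Steps~1 and~2 below are a version of the
generic growth conditions of Bolte, Daniilidis and Lewis~\cite{BDL}.

\emph{Step 1: a curved stratum.}
By~(O1),~$h$ is~$C^4$ on a dense open definable set. Let~$r$ be the largest
rank of its Hessian there. If~$r=0$, then~$\nabla h$ takes finitely many
values on this set, and the unit ball is their convex hull. So~$r\ge1$.
By~(O1), there is a nonempty open set~$V$ on which the Hessian has rank~$r$
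and~$\nabla h$ takes values in a single stratum~$\Gamma$. By homogeneity we
may take~$V$ to be a cone.

Let~$v\in\nabla h(V)$. By the constant rank theorem, the
fiber~$F_v:=\{\psi\in V:\nabla h(\psi)=v\}$ is a manifold of dimension~$n-r$.
Each~$\psi\in F_v$ attains its maximum over~$\Gamma$ at~$v$, so~$F_v$ lies
in~$N_v:=(T_v\Gamma)^\perp$. Hence~$\dim\Gamma\le r$. The reverse inequality
holds because~$\nabla h$ has rank~$r$. Thus~$\nabla h:V\to\Gamma$ is a
submersion, and~$F_v$ is open and closed in~$V\cap N_v$.

Fix~$v_0\in\nabla h(V)$. For~$v\in\Gamma$ near~$v_0$, choose~$\psi_v\in F_v$
continuously in~$v$, with~$h(\psi_v)=\psi_v\cdot v=1$. There is~$\rho>0$ such
that the Euclidean balls of radius~$\rho$ about these~$\psi_v$ lie in a fixed
compact subset of~$V$. By connectedness,~$\psi_v+w\in F_v$ for all~$w\in N_v$
with~$|w|_2\le\rho$. The constants below are uniform for~$v$ near~$v_0$.

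\emph{Step 2: growth away from~$v$.}
Let~$|z|\le1$ and~$\Delta:=1-\psi_v\cdot z\ge0$. For~$|w|_2\le\rho$, Taylor's
formula gives
\[
(\psi_v+w)\cdot z\le h(\psi_v+w)\le1+w\cdot v+C|w|_2^2 .
\]
Taking~$w$ to be a small fixed multiple of~$z-v$ yields
\begin{equation}\label{eq:quad}
|z-v|_2^2\le C\Delta .
\end{equation}
For~$w\in N_v$ with~$|w|_2\le\rho$ we have~$(\psi_v+w)\cdot(z-v)\le0$, that
is,~$w\cdot(z-v)\le\Delta$. So the component of~$z-v$ in~$N_v$ has length at
most~$\Delta/\rho$. Near~$v_0$, the stratum~$\Gamma$ is a~$C^2$ graph
over~$T_v\Gamma$. Together with~\eqref{eq:quad}, this shows that for each~$z$
in the unit ball near~$v_0$ there is~$\bar z\in\Gamma$ near~$v_0$ with
\begin{equation}\label{eq:sharp}
|z-\bar z|_2\le C\Delta .
\end{equation}

\emph{Step 3: a linear field that is almost tangent to the sphere.}
Let~$X$ be a~$C^2$ vector field on a neighborhood of~$v_0$ in~$\R^n$ that is
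tangent to~$\Gamma$ and has~$X(v_0)\ne0$. Define the matrix~$R_v$ by
\[
R_vz:=(\psi_v\cdot z)X(v)+DX(v)\big(z-(\psi_v\cdot z)v\big).
\]
Then~$R_vv=X(v)$. We claim that there is~$K$ such that
\begin{equation}\label{eq:K}
|\varphi\cdot R_vz|\le K(1-|\psi_v\cdot z|)
\end{equation}
for all dual pairs~$(z,\varphi)$ and all~$v\in\Gamma$ close enough to~$v_0$.

First let~$z$ lie in a small fixed neighborhood~$U$ of~$v_0$, so
that~$\psi_v\cdot z>0$. By Taylor's formula,~\eqref{eq:quad}
and~\eqref{eq:sharp},
\[
R_vz=X(v)+DX(v)(z-v)+O(\Delta)=X(z)+O(\Delta)=X(\bar z)+O(\Delta).
\]
The functional~$\varphi$ attains its maximum over~$S$ at~$z$, so it
annihilates the tangent space of the stratum through~$z$.
Since~$X(\bar z)\in T_{\bar z}\Gamma$, (O2) and~\eqref{eq:sharp}
give~$|\varphi\cdot X(\bar z)|\le C\Delta$. This proves~\eqref{eq:K}
for~$z\in U$. The case~$z\in-U$ follows on replacing~$(z,\varphi)$
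by~$(-z,-\varphi)$. For all other~$z\in S$, and~$v$ close enough to~$v_0$,
inequality~\eqref{eq:quad} applied to~$\pm z$ bounds~$1-|\psi_v\cdot z|$ away
from zero. The left side of~\eqref{eq:K} is bounded, so the claim follows.

\emph{Step 4: the system.}
Let~$v(\theta)$ be the integral curve of~$X$ with~$v(0)=v_0$. For a
small~$\theta_0\in(0,1]$, it is injective on~$[-\theta_0,\theta_0]$ and stays
in the part of~$\Gamma$ where~\eqref{eq:K} holds.
Put~$\theta(t):=\theta_0\sin t$. With~$v=v(\theta(t))$, define
\[
A(t):=(K+1)(v\psi_v^T-I)+\dot\theta(t)R_v .
\]
Then~$A(t)v=\dot\theta X(v)$, so~$v(\theta(t))$ is a periodic solution on~$S$.
For every dual pair,~\eqref{eq:K} gives
\[
\varphi\cdot A(t)z\le(K+1)(|\psi_v\cdot z|-1)+K(1-|\psi_v\cdot z|)
=-(1-|\psi_v\cdot z|)\le0 .
\]
By~\eqref{eq:lumer},~$\mu(A(t))\le0$. By~\eqref{eq:quad}, the
quantity~$1-|\psi_v\cdot z|$ vanishes only if~$z=\pm v(\theta(t))$. For a
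given~$z$, this occurs at finitely many times in any bounded interval.
Hence~$\varphi\cdot(\int_s^tA)z<0$ whenever~$s<t$. The set of dual pairs is
compact, so~$\mu(\int_s^tA)<0$. Finally,~$\sigma\ge-\mu$ and periodicity
give~$m(\tau)>0$ for all~$\tau>0$. The system is not~SOST, because zero is
also a solution.\eop

\pf{Proof of the claim in Remark~\ref{rem:count}}
Suppose that the system is not~SOST, so that~$\kappa\equiv1$ by
Lemma~\ref{lem:kappa}. After shifting time, there are variational
equations~$\dot z_k=A_k(t)z_k$ with~$|z_k(0)|=1$ and~$|z_k(k)|\ge1-1/k$. Along
a subsequence,~$A_k$ converges weak-$*$ to a bounded function~$A$, and~$z_k$
converges locally uniformly to a solution of~$\dot z=A(t)z$
with~$|z|\equiv1$. By convexity,~$\mu(A(t))\le0$ almost everywhere.
Also~$\sigma(\int_s^{s+T}A)\ge m(T)>0$ for all~$s\ge0$.

If~$z(t)$ is always an extreme point of the unit ball, then it is constant, as
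these points are countable. Then~$(\int_0^TA)z=0$, a contradiction.
Otherwise~$z(s)$ lies in the interior of an edge~$[v,v']$ for some~$s$.
Let~$\varphi$ be the functional equal to one on this edge. As long as~$z$
remains inside the edge, we have~$\varphi Az=0$, while~$\varphi A\le0$ on the
whole edge by~\eqref{eq:lumer}. Hence~$\varphi A=0$. Since~$\mu(A)\le0$, it
follows that~$Av=\lambda(v'-v)$ and~$Av'=\lambda'(v-v')$, with
bounded~$\lambda,\lambda'\ge0$. Writing~$z=(1-u)v+uv'$, we
get~$\dot u=\lambda(1-u)-\lambda'u$. So~$z$ never reaches an endpoint,
and~$\varphi\int_s^{s+T}A=0$. This is again a contradiction.\eop

\pf{Proof of Theorem~\ref{thm:one}}
Necessity follows from Lemma~\ref{lem:kappa}. For sufficiency, let the
supremum in~\eqref{eq:one} be~$1-2\eta$. Choose~$r>0$ such
that~$\|J(t,x)-J(t,x')\|\le\eta/T$ whenever~$x,x'\in\Omega$
and~$|x-x'|\le r$.

Suppose that~$|a-\gamma(s)|\le r$. By~NE, the solution~$x(t):=x(t,s,a)$ stays
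within~$r$ of~$\gamma(t)$, and all transition matrices have norm at most one.
The identity
\[
\Phi(s+T,s,a)-\Phi(s+T,s,\gamma(s))=\int_s^{s+T}\Phi(s+T,t,\gamma(t))
\big[J(t,x(t))-J(t,\gamma(t))\big]\Phi(t,s,a)\dd t
\]
then shows that~$\|\Phi(s+T,s,a)\|\le1-\eta$.

Now suppose that~$|a-\gamma(s)|>r$. Let~$b$ be the point at distance~$r$
from~$\gamma(s)$ on the segment joining it to~$a$. Then
\[
|x(s+T,s,a)-\gamma(s+T)|\le|a-b|+(1-\eta)r=|a-\gamma(s)|-\eta r .
\]
After~$k:=\lceil\operatorname{diam}(\Omega)/(\eta r)\rceil$ such steps, every
solution is within~$r$ of~$\gamma$. Hence~$\kappa((k+1)T)\le1-\eta$, and
Lemma~\ref{lem:kappa} gives~SOST. The last assertion follows by
applying~\eqref{eq:two} along~$\gamma$, with~$n$ windows of length~$T$ for the
lower bound.\eop

\pf{Proof of Corollary~\ref{cor:per}}
The hypotheses of Theorem~\ref{thm:one} hold by compactness and periodicity.
Let~$P:=\Phi(T,0,\gamma(0))$. Every window of length~$(k+1)T$ contains an
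interval~$[jT,(j+k)T]$ with~$j$ an integer. By~NE,
condition~\eqref{eq:one} thus holds for some window length if and only
if~$\|P^k\|<1$ for some~$k$, that is, if and only if~$P$ has spectral radius
less than one.

Let the norm be polyhedral, and put~$M:=\int_0^TJ(t,\gamma(t))\dd t$. If~$M$
is nonsingular, the lower bound in~\eqref{eq:two} gives~$\|P^n\|<1$. If~$M$ is
singular, so is~$kM$, and the upper bound gives~$\|P^k\|=1$ for all~$k$. This
proves~(a). Part~(b) is the case~$\gamma\equiv e$.\eop

\pf{Proof of Corollary~\ref{cor:nc}}
The system is SOST by~\cite[Theorem~1]{MST}, so it is~NE. Fix~$\tau>0$, and
let~$c_\zeta>0$ be the contraction rate on~$\Omega_\zeta$,
where~$\zeta=\zeta(\tau)$. The flow maps are local diffeomorphisms. So if~$a$
is an interior point of~$\Omega$ and~$t\ge s+\tau$, then~$x(t,s,a)$ is an
interior point of~$\Omega_\zeta$. Contraction there implies
\[
\mu_\zeta(J(t,x(t,s,a)))\le-c_\zeta,
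\]
where~$\mu_\zeta$ is the measure induced by~$|\cdot|_\zeta$. By continuity,
this holds for all~$a\in\Omega$. Since the two norms are
equivalent,~$\sigma(J(t,x(t,s,a)))\ge c(\tau)>0$ for~$t\ge s+\tau$.
Now~\eqref{eq:point} on~$[s+\tau,s+2\tau]$, together with~NE,
gives~$\kappa(2\tau)<1$. As~$\tau$ was arbitrary, the system is~ST.\eop

\pf{Proof of Corollary~\ref{cor:st}}
Since~$J$ is bounded,~$\sigma(J)\ge c|\det J|$. So~(a) follows
from~\eqref{eq:point} and Lemma~\ref{lem:kappa}. Sufficiency in~(b) follows
from~(a), because the integral in~(a) is continuous in~$(s,a)$, and we may
restrict~$(s,a)$ to a compact set.

For necessity, suppose that~$A(t):=J(t,x(t))$ is singular on an interval~$I$.
For a unit vector~$v$, let~$S(v):=\{i:\varphi_iv=1\}$. For each set~$S$ of
this form, define the linear space of matrices
\[
\mathcal L_S:=\big\{A:\ \varphi_iA\in\spn\{\varphi_j-\varphi_i:j\in S\}
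\text{ for all }i\in S\big\}.
\]
Every matrix in~$\mathcal L_S$ is singular. Indeed, right multiplication by it
maps~$\spn\{\varphi_i:i\in S\}$ into the proper subspace of those elements
that vanish at~$v$.

If~$A(t)v=0$ and~$|v|=1$, then~\eqref{eq:rep}
gives~$\sum_jq_{ij}y_j(v)=0$ for~$i\in S(v)$. So~$q_{ij}=0$
for~$i\in S(v)$ and~$j\notin S(v)$, and thus~$A(t)\in\mathcal L_{S(v)}$. The
finitely many closed sets~$\{t\in I:A(t)\in\mathcal L_S\}$ therefore
cover~$I$, and one of them contains an interval. The integral of~$A$ over that
interval lies in~$\mathcal L_S$, so it is singular. By
Theorem~\ref{thm:main}(b), the system is not~ST.\eop

\pf{Proof of Corollary~\ref{cor:rate}}
By~\eqref{eq:point},~$-\ln\kappa(t)\ge ct^n$ for~$0\le t\le1$. If~$\tau>0$,
then~\eqref{eq:rateST} gives the rate~$c\tau^{n-1}$. If~$\varepsilon>0$,
then~\eqref{eq:rateSO} with~$T=\varepsilon^{1/n}$ gives the
rate~$c\varepsilon^{(n-1)/n}$. Both rates are admissible in~\eqref{eq:def},
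and the larger is at least half their sum.

For the chain,~$-\ln\kappa(2t)\le Ct^n$ on~$[0,1]$.
Take~$t:=\max\{\tau,\varepsilon^{1/n}\}$. Any admissible~$\ell$ satisfies
$\ell t\le\varepsilon-\ln\kappa(t+\tau)\le Ct^n$, so~$\ell\le Ct^{n-1}$.\eop

\pf{Proof of Theorem~\ref{thm:analytic}}
It suffices to show that SOST implies~ST. If not, then~$\kappa(\tau)=1$ for
some~$\tau>0$. This supremum is attained, by compactness and periodicity.
By~NE, some solution~$z$ of a variational equation then has~$|z|=1$ on an
interval~$[s,s+\tau]$. The function~$w:=Wz$ is real analytic
on~$(s,\infty)$, and it tends to zero by~SOST.

If~$p=\infty$, some component~$w_i$ is constantly~$1$ or~$-1$ on a
subinterval, and hence for all~$t>s$. This is a contradiction.

Let~$p<\infty$, and discard the components that vanish identically. After
changing signs, there is an interval~$I$ on which all~$w_i$ are positive
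and~$\sum_iw_i^p=1$. Choose~$t^*>s+\tau$ at which no~$w_i$ vanishes
and~$\sum_i|w_i(t^*)|^p<1$. The~$w_i$ extend holomorphically to a connected
complex neighborhood of a real segment containing~$I$ and~$t^*$. Their zeros
are isolated, so some path in this neighborhood joins~$I$ to~$t^*$ and avoids
them. Continue the functions~$\log w_i$ along this path. The
identity~$\sum_i\exp(p\log w_i)=1$ persists. Since~$p$ is
real,~$|\exp(p\log w_i)|=|w_i|^p$ on every branch.
Thus~$1\le\sum_i|w_i(t^*)|^p$, a contradiction.\eop

\pf{Proof of Proposition~\ref{prop:ent}}
Let~$P(a):=x(T,0,a)$. By periodicity it suffices to consider solutions that
start at time zero. The sequence~$|P^{k+1}(a)-P^k(a)|$ is nonincreasing;
call its limit~$d$. Let~$b$ be a limit point of~$P^k(a)$.
Then~$|P^{k+1}(b)-P^k(b)|=d$ for all~$k$. By~NE, the
difference~$z(t):=x(t+T,0,b)-x(t,0,b)$ of two solutions has constant norm~$d$.
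It solves~$\dot z=A(t)z$, where~$A(t)$ is the average of~$J(t,\cdot)$ over the
segment between these solutions. In particular,~$\mu(A(t))\le0$.

Suppose that~$d>0$. By~\eqref{eq:slack}, the slacks of~$z/d$
satisfy~$\dot y_i\ge-C_0\|A\|y_i$. So a slack that vanishes at some time
vanishes at all earlier times. At each time some slack vanishes, and there are
finitely many slacks. Hence one index~$i$ has~$\varphi_iz(t)=d$ for
all~$t\ge0$. Then~$\varphi_i(P^k(b)-b)=kd$ for all~$k$, which is impossible
because~$\Omega$ is bounded.

Therefore~$d=0$ and~$P(b)=b$. The sequence~$|P^k(a)-b|$ is nonincreasing and
has a subsequence tending to zero. By~NE,~$x(t,0,a)$ converges to
the~$T$-periodic solution~$x(t,0,b)$.\eop

\begin{thebibliography}{99}
\bibitem{LS} W.~Lohmiller and J.-J.~E. Slotine, ``On contraction analysis for
non-linear systems,'' \emph{Automatica}, vol.~34, 1998.
\bibitem{RBS} G.~Russo, M.~di~Bernardo, and E.~D. Sontag, ``Global entrainment
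of transcriptional systems to periodic inputs,'' \emph{PLoS Comput. Biol.},
vol.~6, 2010.
\bibitem{MST} M.~Margaliot, E.~D. Sontag, and T.~Tuller, ``Contraction after
small transients,'' \emph{Automatica}, vol.~67, 2016. Numbering as in
arXiv:1506.06613.
\bibitem{MTS} M.~Margaliot, T.~Tuller, and E.~D. Sontag, ``Checkable conditions
for contraction after small transients in time and amplitude,'' in
\emph{Feedback Stabilization of Controlled Dynamical Systems}. Springer, 2017.
\bibitem{AAS} M.~A. Al-Radhawi, D.~Angeli, and E.~D. Sontag, ``On structural
contraction of biological interaction networks,'' arXiv:2307.13678.
\bibitem{DAJS} A.~Duvall, M.~A. Al-Radhawi, D.~D. Jatkar, and E.~D. Sontag,
``Interplay between contractivity and monotonicity for reaction networks,''
arXiv:2404.18734.
\bibitem{Coogan} S.~Coogan, ``A contractive approach to separable Lyapunov
functions for monotone systems,'' \emph{Automatica}, vol.~106, 2019. Numbering
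as in arXiv:1704.04218.
\bibitem{JCB} S.~Jafarpour, P.~Cisneros-Velarde, and F.~Bullo, ``Weak and
semi-contraction for network systems and diffusively-coupled oscillators,''
\emph{IEEE Trans. Automat. Control}, vol.~67, 2022.
\bibitem{DS} A.~Duvall and E.~D. Sontag, ``A remark on omega limit sets for
non-expansive dynamics,'' arXiv:2404.02352.
\bibitem{BG} F.~Blanchini and G.~Giordano, ``Polyhedral Lyapunov functions
structurally ensure global asymptotic stability of dynamical networks iff the
Jacobian is non-singular,'' \emph{Automatica}, vol.~86, 2017.
\bibitem{Moreau} L.~Moreau, ``Stability of continuous-time distributed
consensus algorithms,'' arXiv:math/0409010.
\bibitem{BD} F.~F. Bonsall and J.~Duncan, \emph{Numerical Ranges of Operators
on Normed Spaces and of Elements of Normed Algebras}. Cambridge Univ. Press,
1971.
\bibitem{vdD} L.~van~den~Dries, \emph{Tame Topology and O-minimal Structures}.
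Cambridge Univ. Press, 1998.
\bibitem{Wilkie} A.~J. Wilkie, ``Model completeness results for expansions of
the ordered field of real numbers by restricted Pfaffian functions and the
exponential function,'' \emph{J. Amer. Math. Soc.}, vol.~9, 1996.
\bibitem{AAC} F.~Achleitner, A.~Arnold, and E.~A. Carlen, ``The hypocoercivity
index for the short time behavior of linear time-invariant ODE systems,''
\emph{J. Differential Equations}, vol.~371, 2023.
\bibitem{LN} B.~Lemmens and R.~Nussbaum, \emph{Nonlinear Perron--Frobenius
Theory}. Cambridge Univ. Press, 2012.
\bibitem{Jiang} J.-F. Jiang, ``Periodic monotone systems with an invariant
function,'' \emph{SIAM J. Math. Anal.}, vol.~27, 1996.
\bibitem{MP} A.~P. Molchanov and Ye.~S. Pyatnitskiy, ``Criteria of asymptotic
stability of differential and difference inclusions encountered in control
theory,'' \emph{Systems Control Lett.}, vol.~13, 1989.
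\bibitem{Verdier} J.-L. Verdier, ``Stratifications de Whitney et th\'eor\`eme
de Bertini--Sard,'' \emph{Invent. Math.}, vol.~36, 1976.
\bibitem{Loi} T.~L. Loi, ``Verdier and strict Thom stratifications in o-minimal
structures,'' \emph{Illinois J. Math.}, vol.~42, 1998.
\bibitem{BDL} J.~Bolte, A.~Daniilidis, and A.~S. Lewis, ``Generic optimality
conditions for semialgebraic convex programs,'' \emph{Math. Oper. Res.},
vol.~36, 2011.
\end{thebibliography}
\end{document}
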